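\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sM}{\mathscr M}
\newcommand{\sC}{\mathscr C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\g}{\mathsf g}
\newcommand{\e}{\mathsf e}
\newcommand{\M}{\mathsf M}
\newcommand{\D}{\mathsf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\rap}{\mathrm{rap}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Paracontrolled coordinates on spaces of models]{Paracontrolled coordinates on spaces of models:\\ a necessary and sufficient condition}
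\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailleul and Hoshino parametrised the models over a concrete regularity structure by a product of H\"older spaces, under structural assumptions on the coproduct. We show that a differentiable, translation equivariant parametrisation of this kind exists near the trivial model if and only if one identity between dimensions holds. For triangular structures the same identity characterises the existence of a global parametrisation, which is then polynomial. These structures include those treated before, and all those without integer homogeneities outside the polynomials. An example shows that the global statement is false without triangularity. The parametrisation of modelled distributions needs none of these conditions.
\end{abstract}

\maketitle

\section{Introduction}

A singular stochastic PDE such as the KPZ equation
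\[
(\partial_t-\partial_x^2)h=(\partial_xh)^2+\zeta
\]
becomes well posed only after its noise $\zeta$ has been enriched with some nonlinear functionals of itself. In Hairer's regularity structures \cite{Hai,BHZ} the enriched noise is a model $\M=(\g,\Pi)$, whose components are tied together by nonlinear constraints. In the paracontrolled calculus of Gubinelli, Imkeller and Perkowski \cite{GIP} it is an unconstrained list of elements of H\"older spaces.

Following work of Martin and Perkowski \cite{MP}, Bailleul and Hoshino \cite{BH1,BH2} showed that the two descriptions often carry the same information. By Theorem 1 of \cite{BH2}, if a concrete regularity structure $\mathscr T=((T^+,\Delta^+),(T,\Delta))$ satisfies three assumptions (A), (B), (C), then its space $\sM_\rap$ of rapidly decreasing models on $\R^d$ is locally bi-Lipschitz homeomorphic to
\begin{equation}\label{BH}
\prod_{\tau\in\cG_\circ^+}\cC^{|\tau|}_\rap\times\prod_{\sigma\in\cB_\bullet,\,|\sigma|<0}\cC^{|\sigma|}_\rap .
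\end{equation}
Here $\cB_\bullet$ is a basis of $T$ over the polynomials. The substantial assumption is (C). It asks for a set $\cG_\circ^+$ whose derivatives freely generate $T^+$ over the polynomials, which is ordered compatibly with the coproduct, and which avoids integer homogeneities. This is a sufficient condition, and it depends on a choice of basis. Our aim is to find out what is really needed.

\medskip

We keep only the requirements that fix the place of the polynomials in $\mathscr T$. They form assumption (P) of Section \ref{SecBasic}, which follows from (A) and (B). Let $\cB_\circ^+$ be the set of non-polynomial generators of the algebra $T^+$, let $J$ be the ideal they generate, and let $Q$ be the quotient of $J$ by all products. Translations act on $Q$ through commuting operators $\D_1,\dots,\D_d$ that lower homogeneities by $1$. A \emph{minimal family} is a homogeneous basis $\cG$ of a complement of $\sum_i\D_iQ$ in $Q$. We fix one; its list of homogeneities does not depend on the choice. The vectors $\D^k\tau$, for $\tau\in\cG$ and $|k|<|\tau|$, always span $Q$. They are linearly independent, and no $|\tau|$ is an integer, exactly when
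\begin{equation}\tag{F}
\#\cB_\circ^+=\sum_{\tau\in\cG}\binom{\lfloor|\tau|\rfloor+d}{d}.
\end{equation}

We work with the space $\sM\supset\sM_\rap$ of bounded models. It is a subset of a Banach space $E$ whose origin is the trivial model $\M_0$. In Section \ref{SecCoord} a two-parameter paraproduct gives a bounded \emph{linear} map
\[
\bL:E\to\sC:=\prod_{\tau\in\cG}\cC^{|\tau|}\times\prod_{\sigma\in\cB_\bullet,\,|\sigma|<0}\cC^{|\sigma|}
\]
that commutes with translations. We call $\bL\M$ the \emph{paracontrolled coordinates} of $\M$. Decay is measured by weighted norms $\|\cdot\|_w$, and $\sC_\rap$ is the rapidly decreasing part of $\sC$.

\begin{thm}\label{ThmLocal}
For a concrete regularity structure satisfying \emph{(P)}, the following are equivalent.
\begin{itemize}
\item[(i)] Identity \emph{(F)} holds.
\item[(ii)] The map $\bL$ is a bijection from a translation invariant neighbourhood of $\M_0$ in $\sM$ onto an open ball centred at $0$ in $\sC$. Its inverse is analytic, and on this neighbourhood, uniformly over all weights $w$,
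\begin{equation}\label{biLip}
\|\M-\M'\|_w\asymp\|\bL\M-\bL\M'\|_w .
\end{equation}
\item[(iii)] For every $u\in\sC_\rap$ there are models $\M_t\in\sM_\rap$, for small $t>0$, with $\bL\M_t=tu$ and $\|\M_t\|=O(t)$.
\item[(iv)] For some real $\alpha_1,\dots,\alpha_n$ there is a bi-Lipschitz map $\Phi$ from an open ball centred at $0$ in $\prod_i\cC^{\alpha_i}$ onto a neighbourhood of $\M_0=\Phi(0)$ in $\sM$, which commutes with translations and is differentiable at $0$.
\end{itemize}
\end{thm}

No ordering of the generators is assumed. Item (iv) shows that when (F) fails, the obstruction does not come from our choice of coordinates.

For the global statement we use a basis-free notion of \emph{triangular} family, defined in Section \ref{SecBasic}. By Lemma \ref{LemTri}, every minimal family is triangular if $J$ has no nonzero element of integer homogeneity.

\begin{thm}\label{ThmGlobal}
Assume \emph{(P)}, and let $\cG$ be triangular. Then $\bL$ is injective on $\sM$. If \emph{(F)} fails, $\bL(\sM)$ does not contain $\sC_\rap$. If \emph{(F)} holds, $\bL:\sM\to\sC$ is a bijection whose inverse is a continuous polynomial, and \eqref{biLip} holds on bounded sets. In particular $\bL:\sM_\rap\to\sC_\rap$ is then a locally bi-Lipschitz homeomorphism.
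\end{thm}

Under (A--C) the set $\cG_\circ^+$ is a triangular minimal family and (F) holds, again by Lemma \ref{LemTri}. So Theorem \ref{ThmGlobal} contains the parametrisation \eqref{BH}. It also covers bounded models, which \cite{BH2} treats only for homogeneities smaller than $1$, and periodic models, since $\bL$ commutes with translations.

These two results suggest that (F) alone should give a global parametrisation. This is false.

\begin{thm}\label{ThmCounter}
For every $d\ge4$ there is a structure satisfying \emph{(P)} and \emph{(F)} for which $\bL(\sM)$ does not contain $\sC_\rap$, and $\sM$ is not a $C^1$ submanifold of $E$.
\end{thm}

The last assertion means that some model has no neighbourhood in $\sM$ that is the image of an open subset of a Banach space under a bi-Lipschitz $C^1$ map. By Theorem \ref{ThmLocal}, the same space is an analytic manifold near $\M_0$.

\medskip

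Modelled distributions are parametrised in Theorem 5 of \cite{BH2} under (A--C) and a further assumption (D) on the basis of $T$. For them there is no structural obstruction.

\begin{thm}\label{ThmMD}
Assume only \emph{(P)}. Let $(\g,\Pi)\in\sM$, and let $\gamma\in\R$ be such that no $\gamma-|\sigma|$, $\sigma\in\cB_\bullet$, is a positive integer. For every weight $w$, paracontrolled coordinates give a linear isomorphism
\[
\mathcal D^\gamma_w(T,\g)\simeq\prod_{\sigma\in\cB_\bullet,\,|\sigma|<\gamma}\cC_w^{\gamma-|\sigma|}.
\]
The same holds for the rapidly decreasing spaces.
\end{thm}

Three remarks delimit these statements.
\begin{itemize}
\item Item (iv) needs both bounded models and equivariance. Adjoining to $T^+$ a primitive generator of homogeneity $3/2$ destroys (F). It leaves $\sM_\rap$ unchanged and replaces $\sM$ by $\sM\times\R$, while $\cC^\alpha\times\R\simeq\cC^\alpha$ as Banach spaces.
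\item Without (F), the space $\sM$ need not even be homeomorphic to a Banach space. An example closes Section \ref{SecNec}.
\item We do not determine which non-triangular structures have a global parametrisation, nor whether Theorem \ref{ThmCounter} holds for $d\le3$.
\end{itemize}

\medskip

The closest earlier work is \cite{BH2}. For rough paths, lifts were built by Lyons and Victoir \cite{LV}, who also saw the obstruction at integer homogeneities. They were parametrised by Tapia and Zambotti \cite{TZ} and by Broux and Zambotti \cite{BZ}, and the bundle of controlled paths is studied in \cite{GRST}. Bailleul and Moench \cite{BM} construct models on a universal structure from iterated paraproducts, and Bruned and Moench \cite{BrM} give a general paracontrolled ansatz for singular equations. Differentiability of solutions with respect to the model is the subject of \cite{Kal}.

Several of our tools are borrowed. The two-parameter paraproduct comes from \cite{GIP,BH1}; our coordinates are a variant of the leading term of the brackets of \cite{BH1}. The cochain notation follows Gubinelli \cite{Gub}. Lemma \ref{LemLinear} is a relative of the main estimates of \cite{MP,BH2} and of the sewing lemma of \cite{BZ}. Solving a nonlinear compatibility condition order by order, with a majorant series, is the method of Kodaira, Nirenberg and Spencer \cite{KNS}. The example of Theorem \ref{ThmCounter} combines H\"older roughness \cite{HP} with a pattern like the alternating shear flows used for anomalous dissipation \cite{AV}.

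Section \ref{SecFunc} contains the linear analysis. Section \ref{SecAlg} rewrites models in a Lie algebra and defines their coordinates. The four theorems are proved in Section \ref{SecProofs}. The appendix compares our norms with those of \cite{BH2}.

\medskip

\noindent\textbf{Notations.} We write $a\asymp b$ for $a\lesssim b\lesssim a$. Implicit constants never depend on the weight, and the index $w$ is dropped when $w=1$. We write $p[h]$ for the value at $h$ of a polynomial $p$.

\section{Functional setting}\label{SecFunc}

A \emph{weight} is a function $w:\R^d\to(0,1]$ such that $\log w$ is $1$-Lipschitz. \emph{Rapidly decreasing} means of finite norm for all the weights $w_a(x)=(1+|x|/a)^{-a}$, $a\ge1$. Let $\cC^\gamma=B^\gamma_{\infty,\infty}(\R^d)$. Fix $\vartheta\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball, and set
\[
\|u\|_{\cC^\gamma_w}=\sup_x w(x)^{-1}\|\vartheta(\cdot-x)u\|_{B^\gamma_{\infty,\infty}}.
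\]
Fix an integer $n_0$ larger than the absolute values of the finitely many regularity exponents in use. A \emph{germ} is a weakly continuous family $Z=(Z_x)_{x\in\R^d}$ of distributions. Set
\[
\|Z\|_{\gamma,w}=\sup\frac{|Z_x(\phi_x^\lambda)|}{w(x)\lambda^\gamma},\qquad \phi_x^\lambda=\lambda^{-d}\phi\Big(\frac{\cdot-x}{\lambda}\Big),
\]
where $x\in\R^d$, $0<\lambda\le1$, and $\phi$ is a test function in the unit ball with $\|\phi\|_{C^{n_0}}\le1$. For $\gamma<0$ and a constant germ, this norm is equivalent to that of $\cC_w^\gamma$.

Write $\phi_j=2^{jd}\phi(2^j\cdot)$. Choose $\rho\in C_c^\infty(B(0,1/20))$ with $\widehat\rho(\xi)=1+O(|\xi|^{n_0+1})$, and put
\[
\kappa=3\rho^{*2}-2\rho^{*3},\qquad\psi=\rho_1-\rho,\qquad\chi=3(\rho_1+\rho)-2(\rho_1^{*2}+\rho_1*\rho+\rho^{*2}).
\]
These functions are supported in $B(0,1/4)$, and $\psi,\chi$ annihilate polynomials of degree at most $n_0$. Since $\kappa_{j+1}-\kappa_j=\chi_j*\psi_j$, every distribution $v$ satisfies
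\begin{equation}\label{Calderon}
v=\kappa*v+\sum_{j\ge0}\chi_j*\psi_j*v.
\end{equation}
The paraproduct of a germ is
\[
\bP Z=\sum_{j\ge0}\chi_j*h_j,\qquad h_j(x)=(\psi_j*Z_x)(x).
\]
The $i$-th Littlewood--Paley block of $\chi_j$ has $L^1$ norm $O(2^{-n_0|i-j|})$, and all kernels have compact support. Hence $\|\bP Z\|_{\cC_w^\gamma}\lesssim\|Z\|_{\gamma,w}$.

\medskip

Let $W=\bigoplus_{\alpha>0}W_\alpha$ be a finite dimensional graded space, with a representation $(A_h)_{h\in\R^d}$ whose generators raise degrees by $1$. For continuous $W$-valued functions of one and two points, set
\begin{align*}
\delta f(y,x)&=f(y)-A_{y-x}f(x),\\
\delta F(z,y,x)&=F(z,x)-F(z,y)-A_{z-y}F(y,x).
\end{align*}
Then $\delta\delta f=0$. Let $\|(f,F)\|_w$ be the best constant $K$ in
\[
|f(x)|\le Kw(x),\qquad|F_\alpha(y,x)|\le K(w(x)+w(y))|y-x|^\alpha .
\]
Fix $\eps\in(0,1)$ smaller than all degrees of $W$ and all gaps between them. For functions $G$ of two points and $C$ of three points, let $[G,C]_w$ be the best constant $K$ in
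\begin{align*}
|G_\alpha(y,x)|&\le K(w(x)+w(y))(1+|y-x|)^\alpha,\\
|C_\alpha(z,y,x)|&\le Kw(x)|z-y|^\eps(|z-y|+|y-x|)^{\alpha-\eps}\qquad(|z-y|,|y-x|\le1).
\end{align*}

The basic example is the space $\cP_\gamma$ of polynomials of degree $<\gamma$, for $\gamma>0$, with $A_hp=p[h+\cdot]$ and with the monomial $h^k$ placed in degree $\gamma-|k|$. For $W=\cP_\gamma$ we associate with $F$ the germ $F_x=F(\cdot,x)[0]$, and define
\[
\bL(f,F)=\kappa*\big(f(\cdot)[0]\big)+\bP F,\qquad\text{so that}\qquad\|\bL(f,F)\|_{\cC_w^\gamma}\lesssim\|(f,F)\|_w .
\]
Identity \eqref{Calderon}, Taylor's formula and its converse give the following fact.

\smallskip
\noindent\textbf{(T)} \emph{If $\|(f,\delta f)\|<\infty$ and $v=\bL(f,\delta f)$, then $v=f(\cdot)[0]$, and $f(x)$ is the Taylor polynomial of $v$ at $x$. If $\gamma$ is an integer, then $\|(f,\delta f)\|\asymp\|v\|_{W^{\gamma,\infty}}$.}

\begin{lem}\label{LemLinear}
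Let $\gamma>0$ not be an integer, and let $u\in\cC_w^\gamma$. Let $G$ be continuous and $\cP_\gamma$-valued, with $G(x,x)=0$ and $[G,\delta G]_w<\infty$. There is a unique pair with $\|(f,F)\|<\infty$ such that
\[
F=\delta f+G,\qquad\bL(f,F)=u.
\]
It is linear in $(u,G)$, and $\|(f,F)\|_w\lesssim\|u\|_{\cC_w^\gamma}+[G,\delta G]_w$.
\end{lem}

\begin{proof}
Uniqueness follows from (T), and implies linearity. Suppose that $\|u\|_{\cC_w^\gamma}+[G,\delta G]_w\le1$. In the identity
\[
G_x(z)-G_y(z)=\delta G(z,y,x)[0]+G(y,x)[z-y]
\]
the last term is a polynomial in $z$. So $c_{j,x}(y):=\psi_j*(G_x-G_y)(y)$ is bounded by a multiple of $w(x)2^{-j\eps}(2^{-j}+|y-x|)^{\gamma-\eps}$ for $|y-x|\le1$. Therefore $b_{j,x}:=\chi_j*c_{j,x}$ satisfies
\begin{equation}\label{bj}
|\partial^kb_{j,x}(y)|\lesssim w(x)2^{j(|k|-\eps)}(2^{-j}+|y-x|)^{\gamma-\eps},\qquad|y-x|\le1/2.
\end{equation}
Put $v=u-\bP G$. By \eqref{Calderon},
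\[
v+G_x=u+\kappa*G_x+\sum_{j\ge0}b_{j,x}.
\]
The series converges uniformly on $B(x,1/2)$, so $v$ is continuous. Let $f(x)\in\cP_\gamma$ be the sum of the Taylor polynomials at $x$ of the terms on the right. By \eqref{bj} this sum converges and $|f(x)|\lesssim w(x)$. Also $f(x)[0]=v(x)$, since $G_x(x)=0$. Set $F=\delta f+G$. Then
\[
F(y,x)[0]=v(y)+G_x(y)-f(x)[y-x],
\]
which gives $\bL(f,F)=v+\bP G=u$.

The last display is a sum of Taylor remainders. Let $r=|y-x|\le1/2$ and $n=\lceil\gamma\rceil>\gamma$. The remainders of $u$ and $\kappa*G_x$ are $O(w(x)r^\gamma)$. By \eqref{bj}, the others add up to at most a multiple of
\[
w(x)\sum_{2^{-j}\ge r}r^n2^{j(n-\gamma)}+w(x)\sum_{2^{-j}<r}\Big(2^{-j\eps}r^{\gamma-\eps}+\sum_{|k|<\gamma}r^{|k|}2^{-j(\gamma-|k|)}\Big)\lesssim w(x)r^\gamma .
\]
Next, $\delta F=\delta G$ gives
\[
F(y,x)[z-y]=F(z,x)[0]-F(z,y)[0]-\delta G(z,y,x)[0].
\]
For $|z-y|\le r\le1/4$ the right side is $O(w(x)r^\gamma)$. So the coefficient of $h^k$ in $F(y,x)$ is $O(w(x)r^{\gamma-|k|})$. For $r>1/4$ the required bound follows from $F=\delta f+G$. Finally $f$ is continuous, because $\delta f=F-G$ tends to $0$ as $y\to x$.
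\end{proof}

For a germ with $\|Z\|_{\gamma,w}<\infty$ and $\gamma<0$, set
\[
\bL Z=\big(x\mapsto(\kappa*Z_x)(x)\big)+\bP Z\in\cC_w^\gamma .
\]
If $Z_x=v$ for all $x$, then $\bL Z=v$. The next lemma is a normalised form of the reconstruction theorem.

\begin{lem}\label{LemRec}
Let $\gamma\ne0$ and $-n_0<\beta<\min(0,\gamma)$. Let $\Lambda$ be a germ with $\|\Lambda\|_\beta<\infty$ and
\begin{equation}\label{coh}
|(\Lambda_y-\Lambda_x)(\phi_y^\lambda)|\le Kw(y)\lambda^\beta(\lambda+|y-x|)^{\gamma-\beta},\qquad|y-x|\le2.
\end{equation}
Consider the germs $Z_x=\zeta-\Lambda_x$, with $\zeta$ a distribution, such that $\|Z\|_\gamma<\infty$. If $\gamma>0$ there is exactly one, and $\|Z\|_{\gamma,w}\lesssim K$. If $\gamma<0$ and $u\in\cC_w^\gamma$, there is exactly one with $\bL Z=u$, and $\|Z\|_{\gamma,w}\lesssim K+\|u\|_{\cC_w^\gamma}$.
\end{lem}

\begin{proof}
Theorem 5.1 of \cite{CZ} gives a distribution $\zeta$, unique if $\gamma>0$, such that $\lambda^{-\gamma}|(\zeta-\Lambda_x)(\phi_x^\lambda)|$ is bounded by a fixed multiple of the best unweighted constant in \eqref{coh} on $B(x,2)$. Thus $\|Z\|_{\gamma,w}\lesssim K$. If $\gamma<0$, the other solutions are the $Z+v$ with $v\in\cC^\gamma$, and we must take $v=u-\bL Z$.
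\end{proof}

\section{From regularity structures and models to paracontrolled coordinates}\label{SecAlg}

\subsection{The standing assumption}\label{SecBasic}

A concrete regularity structure \cite{BH1} consists of a connected Hopf algebra $(T^+,\Delta^+)$ graded by non-negative reals and a graded right comodule $(T,\Delta)$. The sets of homogeneities are locally finite and bounded below. The characters of $T^+$ form a group $G^+$ under $g*g'=(g\otimes g')\Delta^+$, which acts on $T$ by $\widehat g=(\Id\otimes g)\Delta$.

\medskip
\noindent\textbf{Assumption (P).}
{\it
\begin{enumerate}
\item $T^+$ is the polynomial algebra on primitive elements $X_1,\dots,X_d$ of homogeneity $1$ and a finite set $\cB_\circ^+$ of homogeneous elements.
\item $T$ is a free graded $\R[X]$-module with a finite homogeneous basis $\cB_\bullet$, and $\Delta(X_i\sigma)=(X_i\otimes\one+\one\otimes X_i)\Delta\sigma$. At most one element of $\cB_\bullet$ has homogeneity $0$. It is denoted by $\one$, and $\Delta\one=\one\otimes\one$.
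\item The ideal $J$ generated by $\cB_\circ^+$ and the submodule $T'$ generated by $\cB_\bullet\setminus\{\one\}$ satisfy
\[
\Delta^+J\subset J\otimes T^++T^+\otimes J,\qquad\Delta T'\subset T'\otimes T^++T\otimes J.
\]
\end{enumerate}}

Items (1) and (2) are assumption (A) of \cite{BH2}; if $\cB_\bullet$ is infinite, our results apply to its truncations. Item (3) is (B-2) and (B-3) there. It is forced by the existence of a single rapidly decreasing model, as explained in the appendix.

Let $\e_h$ be the character that vanishes on $J$ and sends $X_i$ to $h_i$. By (3), we have $\e_h*\e_{h'}=\e_{h+h'}$, and $\widehat\e_h$ preserves $T'$. The characters that vanish on all $X_i$ form a normal subgroup $N$ of $G^+$, which is a simply connected nilpotent Lie group. Its graded Lie algebra $\fn$ consists of the linear forms on $T^+$ that vanish on $\one$, on the $X_i$ and on $(T^+_{>0})^2$. So $\fn$ is the dual of
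\[
Q=J/(T^+_{>0}J),
\]
a space with basis $\cB_\circ^+$. Let $A_h=\mathrm{Ad}(\e_h)$, an automorphism of $\fn$. The operators $\D_i$ are the transposes of the generators of this representation. They are induced by $(\partial_i\otimes\Id-\Id\otimes\partial_i)\Delta^+$, where the linear form $\partial_i$ extracts the coefficient of $X_i$.

For $\tau\in\cG$ define $p_\tau:\fn\to\cP_{|\tau|}$ by
\[
(p_\tau\xi)[h]=\langle A_h\xi,\tau\rangle=\sum_{|k|<|\tau|}\frac{h^k}{k!}\langle\xi,\D^k\tau\rangle .
\]
This map preserves degrees and commutes with $A_h$. The $\D^k\tau$ span $Q$, by descending induction on the homogeneity. So the map
\[
p=(p_\tau)_{\tau\in\cG}:\fn\to\bigoplus_{\tau\in\cG}\cP_{|\tau|}
\]
is injective. Now $\dim\cP_\gamma\le\binom{\lfloor\gamma\rfloor+d}{d}$, with equality exactly when $\gamma$ is not an integer. Hence \emph{identity \emph{(F)} holds if and only if $p$ is onto and no $|\tau|$, $\tau\in\cG$, is an integer.}

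Given an enumeration $\tau_1,\tau_2,\dots$ of $\cG$, write $p_i=p_{\tau_i}$ and $\fn^i=\bigcap_{j\le i}\ker p_j$, with $\fn^0=\fn$. We call $\cG$ \emph{triangular} if for some enumeration
\begin{equation}\label{tri}
[\fn,\fn^{i-1}]\subset\fn^i\qquad\text{for all }i.
\end{equation}
Since the automorphisms $A_h$ preserve each $\fn^i$, it suffices that $\tau_i$ vanish on $[\fn,\fn^{i-1}]$ for all $i$.

\begin{lem}\label{LemTri}
\emph{(a)} If $J$ has no nonzero element of integer homogeneity, every minimal family is triangular.

\emph{(b)} Under assumptions \emph{(A--C)} of \cite{BH2}, the image of $\cG_\circ^+$ in $Q$ is a triangular minimal family, and \emph{(F)} holds.
\end{lem}

\begin{proof}
(a) The homogeneities of $J$ form an additive semigroup $\Sigma$ disjoint from $\mathbb Z$. So the relation $\tau'\prec\tau$, defined by $|\tau|-|\tau'|\in\Sigma+\mathbb Z$, is a strict partial order on $\cG$. Enumerate $\cG$ compatibly with it. Let $\xi,\eta\in\fn$ be homogeneous, of degrees $\alpha,\beta$, with $\langle[\xi,\eta],\tau_i\rangle\ne0$. Then $|\tau_i|=\alpha+\beta$. Some $p_j\eta$ is nonzero, which forces $|\tau_j|-\beta\in\mathbb Z$. Thus $\tau_j\prec\tau_i$, so $j<i$ and $\eta\notin\fn^{i-1}$.

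(b) Let $D_i=(\partial_i\otimes\Id)\Delta^+$. These are commuting derivations of $T^+$. Assumption (C) gives an enumeration $(\tau_i)$ of $\cG_\circ^+$ with three properties. No $|\tau_i|$ is an integer. The $D^k\tau_i$ with $|k|<|\tau_i|$ list $\cB_\circ^+$ without repetition. Lastly,
\begin{equation}\label{C2}
\Delta^+\tau_i\in\tau_i\otimes\one+\sum_k\frac{X^k}{k!}\otimes D^k\tau_i+H_i\otimes H_i,
\end{equation}
where $H_i$ is the subalgebra generated by $X$ and the $D^k\tau_j$ with $j<i$. Let $Q_i\subset Q$ be the span of these $D^k\tau_j$.

Since $\Delta^+D^l=(D^l\otimes\Id)\Delta^+$ and $D^l$ preserves $H_i$, formula \eqref{C2} also holds with $D^l\tau_i$ in place of $\tau_i$. Hence $\D_jD^l\tau_i=D_jD^l\tau_i$ modulo $Q_i$. By induction on $i$, the $\D^k\tau_j$ with $j<i$ and $|k|<|\tau_j|$ form a basis of $Q_i$. This gives minimality and (F). It also shows that the elements of $\fn^{i-1}$ vanish on $H_i$. By \eqref{C2}, we get $(\xi\otimes\eta-\eta\otimes\xi)\Delta^+\tau_i=0$ for $\xi\in\fn$ and $\eta\in\fn^{i-1}$.
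\end{proof}

The next lemma says that assumption (D) of \cite{BH2} can always be arranged. It is checked there for the structures of \cite{BHZ} by a computation on trees. We use the classical projection for modules over the Weyl algebra.

\begin{lem}\label{LemBasis}
One can change $\cB_\bullet$, keeping its homogeneities, $\one$ and $T'$, so that $\widehat\e_h\sigma=\sigma$ for all $\sigma\in\cB_\bullet$ and $h\in\R^d$.
\end{lem}

\begin{proof}
The generators $\mathsf d_i$ of $h\mapsto\widehat\e_h$ commute, lower homogeneities by $1$, preserve $T'$, and satisfy $[\mathsf d_i,X_j]=\delta_{ij}$. The finite sum $\widetilde\sigma=\sum_k\frac{(-X)^k}{k!}\mathsf d^k\sigma$ satisfies $\mathsf d_i\widetilde\sigma=0$, by telescoping. It differs from $\sigma$ by polynomial multiples of basis elements of lower homogeneity. So the $\widetilde\sigma$ form a basis as required.
\end{proof}

We use such a basis from now on. Let $T^{(\sigma)}$ be the submodule generated by the elements of $\cB_\bullet$ of homogeneity less than $|\sigma|$. It is stable under $G^+$ and contains $\widehat g\sigma-\sigma$ for all $g\in G^+$.

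\subsection{From models to coordinates}\label{SecCoord}

Consider a continuous map $\g:\R^d\to G^+$ with $\g_x(X_i)=x_i$, and a linear map $\Pi$ from $T$ to distributions with $\Pi\one=1$ and $\Pi(X^k\sigma)=(\cdot)^k\,\Pi\sigma$. Set $\g_{yx}=\g_y*\g_x^{-1}$ and $\Pi_x=\Pi\,\widehat\g_x^{\,-1}$. Define $\fn$-valued functions $f,F$ and germs $Z^\sigma$, for $\sigma\in\cB_\bullet\setminus\{\one\}$, by
\begin{equation}\label{log}
\g_x=\exp f(x)*\e_x,\qquad\g_{yx}=\exp F(y,x)*\e_{y-x},\qquad Z^\sigma_x=\Pi_x\sigma .
\end{equation}
Let $E$ be the Banach space of all triples $(f,F,Z)$ for which
\[
\|(f,F,Z)\|_w=\|(f,F)\|_w+\sum_\sigma\|Z^\sigma\|_{|\sigma|,w}
\]
is finite when $w=1$. The pair $(\g,\Pi)$ is a \emph{bounded model} if its triple lies in $E$. The triple determines the pair, so we regard $\sM$ as a subset of $E$.

Write the Baker--Campbell--Hausdorff formula of $\fn$ as
\[
\log(\exp\xi*\exp\eta)=\xi+\eta+H(\xi,\eta).
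\]
Here $H$ is a finite sum of iterated brackets, each containing both $\xi$ and $\eta$. Set
\[
G[f](y,x)=H\big(f(y),-A_{y-x}f(x)\big),\qquad C[F](z,y,x)=H\big(F(z,y),A_{z-y}F(y,x)\big).
\]
Note that $G[f](x,x)=0$. The set $\sM$ is cut out of $E$ by the equations
\begin{equation}\label{eqg}
F=\delta f+G[f]
\end{equation}
and $Z_x^\sigma=\Pi_y\widehat\g_{yx}\sigma$, in which $\Pi_y(X^k\sigma')$ stands for $(\cdot-y)^kZ_y^{\sigma'}$ and $Z^{\one}=1$. Translations of all variables act on $E$ by linear isometries and preserve these equations.

Let $\sM^+$ be the set of solutions $m=(f,F)$ of \eqref{eqg} with $\|m\|<\infty$. For any function $f$, the relation $\g_{zx}=\g_{zy}*\g_{yx}$ reads
\begin{equation}\label{Chen}
\delta G[f]=C\big[\delta f+G[f]\big].
\end{equation}
So on $\sM^+$ the pair $\cN(m):=(G[f],C[F])$ has the form $(G,\delta G)$ required in Lemma \ref{LemLinear}.

On the space of all pairs $(f,F)$ of finite norm, $\cN$ is a sum of multilinear terms of degrees between $2$ and some $s\ge2$. Brackets add degrees, and each term of $C[F]$ contains a factor $F(z,y)$. Hence the $[\cdot]_w$ norm of each term is bounded by a constant times the $w$-norm of any one argument times the unweighted norms of the others. In particular, if $\|m\|,\|m'\|\le r$,
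\begin{equation}\label{tame}
[\cN(m)-\cN(m')]_w\lesssim(r+r^{s-1})\|m-m'\|_w .
\end{equation}

The \emph{paracontrolled coordinates} are $\bL=(\bL^+,\bL^-)$, with values in $\sC=\sC^+\times\sC^-$, where
\[
\bL^+m=\big(\bL(p_\tau f,p_\tau F)\big)_{\tau\in\cG},\qquad\bL^-Z=(\bL Z^\sigma)_{\sigma\in\cB_\bullet,\,|\sigma|<0}.
\]
We denote the components of $\bL^+$ by $\bL_\tau$. The map $\bL$ is linear, bounded for every weight, and commutes with translations. As in \cite{BH1,BH2}, the map $\Pi$ causes no obstruction.

\begin{prop}\label{PropPi}
For $m\in\sM^+$ and $u\in\sC^-$ there is a unique model $\Psi(m,u)=(m,Z)$ with $\bL^-Z=u$. The map $\Psi$ commutes with translations, and on bounded sets
\[
\|\Psi(m,u)-\Psi(m',u')\|_w\lesssim\|m-m'\|_w+\|u-u'\|_w .
\]
If $(m,u)$ is an analytic, or polynomial, function of a parameter in a Banach space, then so is $\Psi(m,u)$.
\end{prop}

\begin{proof}
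We argue by induction on $|\sigma|$, for $\sigma\ne\one$. Suppose that $\Pi$ is known on $T^{(\sigma)}$. Then
\[
\Pi_x\sigma=\Pi\sigma-\Lambda_x,\qquad\Lambda_x:=\Pi(\sigma-\widehat\g_x^{\,-1}\sigma)=\Pi_x(\widehat\g_x\sigma-\sigma),
\]
and the germ $\Lambda$ is known. Take $\beta\in(-n_0,0)$ below all homogeneities of $T$. By Lemma \ref{LemBasis}, $\widehat\g_x\sigma$ is a polynomial in $f(x)$, so $\|\Lambda\|_\beta<\infty$. Moreover
\begin{equation}\label{incr}
\Lambda_y-\Lambda_x=\Pi_y(\widehat\g_{yx}\sigma-\sigma).
\end{equation}
The component of homogeneity $\alpha$ of $\widehat\g_{yx}\sigma-\sigma$ is a polynomial in $F(y,x)$ of graded degree $|\sigma|-\alpha$. Its contribution to \eqref{incr}, tested against $\phi_y^\lambda$, is $O(|y-x|^{|\sigma|-\alpha}\lambda^\alpha)$. So \eqref{coh} holds with $\gamma=|\sigma|\ne0$, and Lemma \ref{LemRec} gives existence and uniqueness of $\Pi\sigma$.

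By the same lemma, $Z^\sigma$ is a bounded linear function of the family \eqref{incr}, normed by the constant in \eqref{coh}, and of $u_\sigma$ when $|\sigma|<0$. That family is a continuous polynomial in $m$ and the earlier germs. This gives the last assertion. In the difference of two such families each term has one factor that is a difference. Putting the weight on that factor gives the estimate. Equivariance follows from uniqueness.
\end{proof}

\section{From paracontrolled coordinates to models and modelled distributions}\label{SecProofs}

\subsection{From coordinates to models}

\begin{proof}[Proof of \emph{(i)}$\Rightarrow$\emph{(ii)} in Theorem \ref{ThmLocal}]
By Proposition \ref{PropPi} it is enough to treat $\bL^+$ on $\sM^+$. Under (F), the map $p$ identifies $\fn$ with $\bigoplus_\tau\cP_{|\tau|}$, so Lemma \ref{LemLinear} applies componentwise.

\smallskip
$\bullet$ \emph{Uniqueness and estimates.} For $m,m'\in\sM^+$, Lemma \ref{LemLinear} applied to $m-m'$ gives
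\begin{equation}\label{apriori}
\|p_\tau(m-m')\|_w\lesssim\|\bL_\tau(m-m')\|_{\cC_w^{|\tau|}}+\big[p_\tau(\cN(m)-\cN(m'))\big]_w .
\end{equation}
Let $\|m\|,\|m'\|\le r_0$, with $r_0$ small and independent of $w$. If $\inf w>0$, all norms are finite, and \eqref{tame} lets us absorb the last term after summing over $\tau$. This gives
\[
\|m-m'\|_w\lesssim\|\bL^+(m-m')\|_w .
\]
For a general weight, apply this to the weights $\max(w,1/n)$ and let $n\to\infty$.

\smallskip
$\bullet$ \emph{Existence.} Given $u\in\sC^+$, we define pairs $m_n=(f_n,F_n)$ recursively. Let $m_1$ be given by Lemma \ref{LemLinear} with data $u$ and $G=0$. For $n\ge2$, let $(G_n,C_n)$ be the coefficient of $t^n$ in $\cN(\sum_{j<n}t^jm_j)$.

We claim that $\delta G_n=C_n$. Put $f^t=\sum_{j<n}t^jf_j$. By the previous steps of the recursion,
\[
\delta f^t+G[f^t]=\sum_{j<n}t^jF_j\qquad\text{modulo }t^n .
\]
The map $C$ has no term of degree less than $2$. So the claim follows by taking the coefficient of $t^n$ in \eqref{Chen}, applied to $f^t$. Lemma \ref{LemLinear} now gives $m_n$ with
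\[
F_n=\delta f_n+G_n,\qquad\bL^+m_n=0 .
\]

Each $m_n$ is a continuous homogeneous polynomial of degree $n$ in $u$. For some constant $c$ we have $\|m_1\|\le c\|u\|$ and
\[
\|m_n\|\le c\sum_{k=2}^s\ \sum_{n_1+\dots+n_k=n}\|m_{n_1}\|\cdots\|m_{n_k}\| .
\]
Thus $\|m_n\|\le y_n\|u\|^n$, where $y=\sum_{n\ge1} y_nt^n$ solves $y=ct+c(y^2+\dots+y^s)$. This series has a positive radius of convergence, by the implicit function theorem. For $u$ in a small ball, $m(u)=\sum_nm_n$ is therefore analytic in $u$ and has norm less than $r_0$. It solves \eqref{eqg}, and $\bL^+m(u)=u$.

For small $r_1$, the set $\{\M\in\sM:\|m\|<r_0,\ \|\bL\M\|<r_1\}$ is the required neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGlobal}]
Again we only need to treat $\bL^+$. By \eqref{tri}, a bracket with an entry in $\fn^{i-1}$ lies in $\fn^i$. So $p_i\cN(m)$ depends only on $(p_jm)_{j<i}$. It satisfies \eqref{tame} in terms of these components, as one sees by lifting them with a graded section of $\fn\to\fn/\fn^{i-1}$.

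\smallskip
$\bullet$ Let $m,m'\in\sM^+$ satisfy $p_j(m-m')=0$ for $j<i$. Then $p_i(F-F')=\delta p_i(f-f')$. By (T), $p_i(f-f')(x)$ is the Taylor polynomial at $x$ of $\bL_{\tau_i}(m-m')$. Injectivity of $\bL^+$ follows by induction on $i$.

\smallskip
$\bullet$ Suppose that $\bL(\sM)\supset\sC_\rap$. Given $i$ and $v\in\cC^{|\tau_i|}_\rap$, take $m\in\sM^+$ with $\bL_{\tau_i}m=v$ and $\bL_{\tau_j}m=0$ for $j<i$. The previous argument, with $m'=0$, shows that $f$ has values in $\fn^{i-1}$ and that $p_if(x)$ is the Taylor polynomial of $v$. Hence $p_i(\fn^{i-1})=\cP_{|\tau_i|}$ for all $i$, and $p$ is onto. If $|\tau_i|$ were an integer $k$, then (T) would give $\cC^k_\rap\subset W^{k,\infty}$. The function $\vartheta(x)x_1^k\log|x_1|$ shows that this is false. So (F) holds.

\smallskip
$\bullet$ Assume (F), and consider the polynomials $m_n$ of the previous proof. We have $p_1m_n=0$ for $n>1$. If $p_jm_n=0$ for all $j<i$ and $n>s^{i-2}$, then $p_iG_n=0$ for $n>s^{i-1}$, so $p_im_n=0$ for these $n$. The series $m(u)$ is thus a polynomial. Equation \eqref{eqg} and the identity $\bL^+m(u)=u$ hold for small $u$, hence for all $u$. Finally \eqref{apriori} gives \eqref{biLip} on bounded sets, by induction on $i$. Taking $\M'=\M_0$ and $w=w_a$ shows that $\M$ is rapidly decreasing exactly when $\bL\M$ is.
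\end{proof}

\subsection{Necessity of the dimension identity}\label{SecNec}

Item (ii) of Theorem \ref{ThmLocal} implies (iii) and (iv). It remains to show that each of these implies (F).

\begin{proof}[Proof of \emph{(iii)}$\Rightarrow$\emph{(i)}]
Let $(f_t,F_t)$ be the first two components of $\M_t$. By \eqref{eqg} we have $F_t-\delta f_t=O(t^2)$ locally uniformly. So $|f_t(y)-f_t(x)|\lesssim t|y-x|^\eps+t^2$ for $|y-x|\le1$. By the Arzel\`a--Ascoli argument, $f_t/t$ converges locally uniformly to some $f$ along a sequence $t\to0$. Then $F_t/t\to\delta f$ locally uniformly, and $\|(f,\delta f)\|<\infty$.

Dominated convergence in the series defining $\bP$ gives $\bL_\tau(f,\delta f)=u_\tau$ for $\tau\in\cG$. By (T), $p_\tau f(x)$ is the Taylor polynomial of $u_\tau$, and $u_\tau\in W^{|\tau|,\infty}$ if $|\tau|$ is an integer. As $u$ is arbitrary, $p$ is onto and no $|\tau|$ is an integer.
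\end{proof}

\begin{proof}[Proof of \emph{(iv)}$\Rightarrow$\emph{(i)}]
Let $r$ be the number of factors of $\sC$.

\smallskip
$\bullet$ \emph{We have $n\ge r$.} The elements $\xi\in\fn$ that vanish on $\sum_i\D_iQ$ form a space of dimension $\#\cG$. They satisfy $A_h\xi=\xi$, so the constant pair $(\xi,0)$ lies in $\sM^+$. For constant $u\in\sC^-$, the model $\Psi((\xi,0),u)$ is translation invariant. We obtain a continuous injection of $\R^r$ into the invariant models, sending $0$ to $\M_0$. The map $\Phi^{-1}$ sends invariant models to constants. So a ball of $\R^r$ injects continuously into $\R^n$, and $n\ge r$ by invariance of domain.

\smallskip
$\bullet$ \emph{The map $p$ is onto.} Let $\Theta$ be the derivative of $\Phi$ at $0$. It is bounded below and commutes with translations. By \eqref{eqg}, each $\Theta v$ has the form $(f,\delta f,Z)$. Apply the estimate of Proposition \ref{PropPi} to $\Phi(tv)$ and $\M_0$, divide by $t$, and let $t\to0$. We get
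\begin{equation}\label{Theta}
\|v\|\asymp\|(f,\delta f)\|+\|\bL^-Z\| .
\end{equation}
Together with (T), this shows that $\bL\Theta$ is injective. Since it commutes with translations, its complexification maps $e^{i\omega\cdot x}\mathbb C^n$ into $e^{i\omega\cdot x}\mathbb C^r$ for each $\omega\in\R^d$. As $n\ge r$, these maps are bijective. Thus every trigonometric polynomial in $\sC$ equals $\bL\Theta v$ for a trigonometric polynomial $v$ with the same frequencies. Trigonometric polynomials have arbitrary Taylor polynomials at $0$, so $p$ is onto, by (T).

\smallskip
$\bullet$ \emph{No $|\tau|$ is an integer.} Suppose that $|\tau|=k$ is an integer. Let $\phi$ be a $2\pi$-periodic trigonometric polynomial in $x_1$. Let $v_\phi$ be such that $\bL\Theta v_\phi$ has $\tau$-component $\phi$ and all other components zero. By \eqref{Theta} and (T),
\[
\|v_\phi\|\asymp\|\phi\|_{W^{k,\infty}} .
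\]
The periodic Hilbert transform $\mathcal H$ in $x_1$ satisfies $v_{\mathcal H\phi}=\mathcal Hv_\phi$. It is bounded for every $\cC^\alpha$ norm, being a smooth multiplier on each dyadic block. It would then be bounded on trigonometric polynomials for the $W^{k,\infty}$ norm, hence for the supremum norm, which is false.
\end{proof}

\noindent\textbf{Remark.} The failure of (F) can be visible topologically. Write $\Delta'\tau=\Delta^+\tau-\tau\otimes\one-\one\otimes\tau$. Take $d=2$, $T=\R[X]$, primitive generators $\tau_1,\tau_2$ of homogeneity $3/4$, and three more generators with
\[
\Delta'\sigma_1=X_1\otimes\tau_1,\qquad\Delta'\sigma_2=X_2\otimes\tau_2,\qquad\Delta'\sigma_3=\tau_1\otimes\tau_2 .
\]
In a bounded model, $a=\g(\sigma_1)$ depends only on $x_1$, the function $b=\g(\sigma_2)$ depends only on $x_2$, and $c=\g(\sigma_3)$ satisfies
\[
c(y)-c(x)-b'(x_2)\big(a'(y_1)-a'(x_1)\big)=O(|y-x|^{3/2}).
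\]
So $c$ does not depend on $x_2$. If $b'$ is not constant, it follows that $a'$ is constant, hence zero. Thus $\sM$ consists of the triples with $a,b\in\cC^{7/4}(\R)$, with $c$ constant, and with $a$ or $b$ constant. This space is not locally compact, and removing the $\sigma$-compact set of constant triples disconnects it. By Baire's theorem, no $\sigma$-compact set disconnects an infinite dimensional Banach space.

\subsection{From coordinates to modelled distributions}

On $W=T_{<\gamma}$, place $T_\beta$ in degree $\gamma-\beta$ and take $A_h=\widehat\e_h$. The space $\mathcal D_w^\gamma(T,\g)$ consists of the continuous functions $f:\R^d\to W$ such that $\|(f,F)\|_w<\infty$, where now
\[
F(y,x)=f(y)-\widehat\g_{yx}f(x).
\]
By Lemma \ref{LemBasis}, $W=\bigoplus_{|\sigma|<\gamma}\cP_{\gamma-|\sigma|}$ as a graded representation. The coordinates of $f$ are the functions $\bL(f_\sigma,F_\sigma)\in\cC_w^{\gamma-|\sigma|}$.

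\begin{proof}[Proof of Theorem \ref{ThmMD}]
The operator $\mathsf K_{yx}=\widehat\g_{yx}-\widehat\e_{y-x}$ maps $\R[X]\sigma$ into $T^{(\sigma)}$. Its block from $T_{\beta'}$ to $T_\beta$ vanishes unless $\beta<\beta'$, and is then $O(|y-x|^{\beta'-\beta})$. For any $f$ we have $F=\delta f+G$, with
\[
G(y,x)=-\mathsf K_{yx}f(x),\qquad\delta G(z,y,x)=\mathsf K_{zy}F(y,x).
\]
So $G_\sigma$ depends only on the $f_{\sigma'}$ with $|\sigma'|>|\sigma|$, it vanishes on the diagonal, and
\[
[G_\sigma,\delta G_\sigma]_w\lesssim\sum_{|\sigma'|>|\sigma|}\|(f_{\sigma'},F_{\sigma'})\|_w .
\]
Apply Lemma \ref{LemLinear} by descending induction on $|\sigma|$. It gives a unique $f$ with prescribed coordinates, together with the bound on the inverse map. This $f$ does not depend on the weight, which settles the rapidly decreasing case.
\end{proof}

\subsection{A structure with no global coordinates}

Fix $d\ge4$ and $\theta=2/5$. Define a symmetric bilinear map from $\R^{1+d}\times\R^{1+d}$ to $\R^d$ by
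\[
q(\xi,\xi')_k=\xi_0\xi'_k+\xi_k\xi'_0 .
\]
Let $T=\R[X]$. Let $\cB_\circ^+$ consist of the symbols
\[
Y=(Y_i)_{0\le i\le d},\qquad U^0=(U^0_k)_{1\le k\le d},\qquad U^1=(U^1_i)_{0\le i\le d},\qquad U^2,
\]
with $|Y_i|=1/2$ and $|U^j|=\theta+j/2$. The symbols $Y_i$ and $U_k^0$ are primitive, and for $\xi\in\R^{1+d}$,
\begin{align*}
\Delta'(U^1\cdot\xi)&=\sum_kq(Y,\xi)_k\otimes U^0_k,\\
\Delta'U^2&=\sum_iY_i\otimes U_i^1+\sum_k\big(X_k+\tfrac12q(Y,Y)_k\big)\otimes U_k^0 .
\end{align*}
Coassociativity follows from the symmetry of $q$, and (P) holds. We have $\D_kU^2=U_k^0$, and $\D_k$ vanishes on the other generators. So $\cG=\{Y_i,U_i^1,U^2\}$ is a minimal family, and (F) holds.

We now build the function that will represent $Y$. For odd $n$ put
\[
V_n=\R\times\{0\},\qquad\varphi_n(t)=(\sin2\pi t,0,\dots,0),
\]
and for even $n$ put
\[
V_n=\{0\}\times\R^d,\qquad\varphi_n(t)=(0,\sin2\pi t,\sin4\pi t,\dots,\sin2\pi dt).
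\]
Then $q(V_n,V_n)=0$ and $q(V_n,V_{n+1})=\R^d$. Since $d\ge4$, there is a periodic sequence $i(n)$ taking all values in $\{1,\dots,d\}$, with $i(n)\equiv n$ modulo $2$ and $i(n+2)\ne i(n)$. Two distinct indices with the same value of $i$ have the same parity and differ by at least $4$. For a large integer $b$, set
\[
\mu(x)=\sum_{n\ge0}b^{-n/2}\varphi_n(b^nx_{i(n)})\in\cC^{1/2},\qquad\mu_{yx}=\mu(y)-\mu(x).
\]

Suppose that a model has $\g(Y)=b\mu$ on an open set $\Omega$. Put $u_j(x)=b^{2-j}\g_x(U^j)$ and $R^j_{yx}=b^{2-j}\g_{yx}(U^j)$. On $\Omega$, the identity $\g_y=\g_{yx}*\g_x$ becomes
\begin{equation}\label{res}
\begin{aligned}
R^0_{yx}&=u_0(y)-u_0(x),\\
R^1_{yx}\cdot\xi&=(u_1(y)-u_1(x))\cdot\xi-u_0(x)\cdot q(\mu_{yx},\xi),\\
R^2_{yx}&=u_2(y)-u_2(x)-u_1(x)\cdot\mu_{yx}-u_0(x)\cdot\big(\tfrac12q(\mu_{yx},\mu_{yx})+b^{-2}(y-x)\big).
\end{aligned}
\end{equation}
Call $(u_0,u_1,u_2)$ \emph{parallel} if these three expressions vanish. The parallel triples are
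\[
u_0=c_0,\quad u_1\cdot\xi=c_1\cdot\xi+c_0\cdot q(\mu,\xi),\quad u_2=c_2+c_1\cdot\mu+c_0\cdot\big(\tfrac12q(\mu,\mu)+b^{-2}x\big),
\]
with constants $c_j$. Exactly one of them takes a given value at a given point.

\begin{lem}\label{LemRigid}
If $b$ is large enough, the following holds for every connected open set $\Omega$. Any triple for which the expressions \eqref{res} satisfy $R^j_{yx}=O(|y-x|^{\theta+j/2})$ on $\Omega\times\Omega$ is parallel on $\Omega$.
\end{lem}

\begin{proof}
Let $(e_i)$ be the canonical basis of $\R^d$. Let $K<\infty$ be the supremum of
\[
b^{n(\theta+j/2)}\,|R^j_{yx}|,\qquad y=x+te_{i(n)},
\]
over $j\in\{0,1,2\}$, $n\ge0$, $|t|\le b^{-n}$, and $x$ with $B(x,4b^{-n})\subset\Omega$. We prove that $K\lesssim b^{-1/10}K$. All implicit constants below depend only on $d$.

Fix such $n$ and $x$. Multiply lengths by $b^n$, the function $\mu$ by $b^{n/2}$, and $u_j$ by $b^{n(\theta+j/2)}$. This preserves the form of \eqref{res}, and now $|t|\le1$. After subtracting a parallel triple we may assume that all $u_j(x)$ vanish, so that $R^j_{yx}=u_j(y)$. All points used below lie within distance $2$ of $x$. The bounds defining $K$ therefore apply at these points for all levels larger than $n$. In particular $|u_0|\lesssim K$ at each of them.

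We record two properties of $\mu$.

\smallskip
$\bullet$ \emph{Transverse increments.} Let $l\in\{1,2\}$ and $h=se_{i(n+l)}$, with $|s|\le b^{-l}$. The increment $\nu=\mu_{x+h,x}$ lies in $V_{n+l}$, and depends on $x$ only through $x_{i(n+l)}$. It equals $b^{-l/2}$ times an increment of $\varphi_{n+l}$ over a length $b^ls$, up to an error $O(b^{-l/2-2})$. For $\xi\in V_{n+l}$, the oscillation of $\xi\cdot\varphi_{n+l}$ over a period is at least a constant times $|\xi|$. So for large $b$, every linear form $\Lambda$ on $V_{n+l}$ satisfies
\begin{equation}\label{rough}
|\Lambda|\lesssim b^{l/2}\sup_{|s|\le b^{-l}}|\Lambda(\nu)| .
\end{equation}

$\bullet$ \emph{Longitudinal increments.} Let $n'\ge n+4$ be the first index after $n$ with $i(n')=i(n)$, and put $\ell=b^{n-n'}\le b^{-4}$. Cut a translate $[x',y']$ of $[x,y]$ at points $x_k$ into at most $1/\ell$ steps, all of length $\ell$ except possibly a shorter last one. The increments $m_k=\mu_{x_{k+1}x_k}$ lie in $V_n$. The terms of $\mu$ of index larger than $n$ do not contribute to a full step, by periodicity. The sum of the other terms has a bounded Lipschitz constant. Hence $\sum_k|m_k|\lesssim1$.

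\smallskip
Let $h$ and $\nu$ be as above. If $l=1$, take $x'=x$. If $l=2$, take $x'=x+h'$, where $h'=s'e_{i(n+1)}$ and $|s'|\le b^{-1}$. In both cases $\mu_{z+h,z}=\nu$ for all $z\in[x',y']$, and translation by $h$ does not change the $m_k$. We compute
\[
S=u_2(y'+h)-u_2(y')-u_2(x'+h)+u_2(x')
\]
in two ways. Along the short sides of the rectangle, since $q(\nu,\nu)=0$,
\[
S=(u_1(y')-u_1(x'))\cdot\nu+O\big(Kb^{-2}+Kb^{-l(1+\theta)}\big).
\]
Along the long sides, since $q(m_k,m_k)=0$,
\begin{align*}
S&=\sum_k\big(u_1(x_k+h)-u_1(x_k)\big)\cdot m_k+O\big(Kb^{-2}+K\ell^\theta\big)\\
&=\sum_ku_0(x_k)\cdot q(\nu,m_k)+O\big(Kb^{-l(1/2+\theta)}+Kb^{-2}+K\ell^\theta\big).
\end{align*}
With $\theta=2/5$ this gives
\begin{equation}\label{rect}
(u_1(y')-u_1(x'))\cdot\nu=\sum_ku_0(x_k)\cdot q(\nu,m_k)+O\big(Kb^{-9l/10}+Kb^{-8/5}\big).
\end{equation}

Take first $l=2$. The sum in \eqref{rect} vanishes, because $V_{n+2}=V_n$. By \eqref{rough}, for all unit vectors $\xi\in V_n$,
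\begin{equation}\label{u1}
\big|(u_1(y+h')-u_1(x+h'))\cdot\xi\big|\lesssim Kb^{-3/5}.
\end{equation}
Subtract the same estimate for $h'=0$, and use the bound on $R^1$ at level $n+1$. Since $u_0(x)=0$, we find
\[
\big|u_0(y)\cdot q(\mu_{x+h',x},\xi)\big|\lesssim Kb^{-3/5}.
\]
Now \eqref{rough} with $l=1$, and the identity $q(V_{n+1},V_n)=\R^d$, give $|u_0(y)|\lesssim Kb^{-1/10}$. This holds for all $|t|\le1$.

Take next $l=1$. The right side of \eqref{rect} is now $O(Kb^{-3/5})$. By \eqref{rough}, the $V_{n+1}$-component of $u_1(y)$ is $O(Kb^{-1/10})$. So is its $V_n$-component, by \eqref{u1}. Lastly,
\[
u_2(y)=\sum_ku_1(x_k)\cdot m_k+O\big(Kb^{-2}+K\ell^\theta\big)=O\big(Kb^{-1/10}\big).
\]

Thus $K\lesssim b^{-1/10}K$, and $K=0$ for large $b$. The parallel triple that agrees with $(u_j)$ at $x$ is then unchanged when $x$ makes a small move along any coordinate axis. Since $\Omega$ is connected, it does not depend on $x$.
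\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCounter}]
Fix $b$ as in Lemma \ref{LemRigid}. Split $\fn=\fn_Y\oplus\fn_U$ according to the two kinds of generators. Then $\fn_Y$ is an abelian subalgebra and $\fn_U$ is an abelian ideal. Let $E=E_Y\oplus E_U$ be the corresponding splitting, and let $\pi$ be the projection onto $E_U$.

\smallskip
$\bullet$ Since $Y$ is primitive, $\bL_Y\M=\g(Y)$. Suppose that $\bL_Y\M=b\vartheta\mu$. By Lemma \ref{LemRigid}, the $\g_{yx}(U^j)$ vanish for $x,y$ in the open unit ball, so $F(y,x)\in\fn_Y$ there. On $B(0,1/2)$ we then have $\bL_{U^2}\M=\kappa*\langle f,U^2\rangle$, which is smooth. Hence $\bL(\sM)$ does not contain $\sC_\rap$.

\smallskip
$\bullet$ Let $\M_\lambda\in E_Y$ be the model with $\g(Y)=\lambda\mu$ and $\g(U^j)=0$. It is linear in $\lambda$. For a fixed $Y$-part, equation \eqref{eqg} is linear in the $U$-part. So
\[
\cK_\lambda=\{k\in E_U:\M_\lambda+k\in\sM\}
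\]
is a closed linear subspace. The space $\cK_0$ is infinite dimensional: one can take any $\g(U^2)\in\cC^{7/5}$, with gradient $\g(U^0)$, and $\g(U^1)=0$. The space $\cK_b$ is finite dimensional, by Lemma \ref{LemRigid}.

Suppose that $\sM$ is a $C^1$ submanifold. Let $\Phi$ be a chart around $\M_\lambda$, and write $\M_{\lambda'}=\Phi(v_{\lambda'})$ for $\lambda'$ near $\lambda$. As $\Phi$ is bi-Lipschitz, $D\Phi(v_{\lambda'})$ is bounded below, uniformly in $\lambda'$. Its range is closed and consists of the velocities at $\M_{\lambda'}$ of curves in $\sM$. Indeed, if $\Phi(v(t))$ is such a curve, then $v(t)-v_{\lambda'}=O(t)$, so its velocity is a limit of points of the range. This range contains $\cK_{\lambda'}$. It is mapped into $\cK_{\lambda'}$ by $\pi$, as one sees by differentiating \eqref{eqg} along a curve.

By continuity of $D\Phi$, for $\lambda'$ close to $\lambda$ each unit vector of one of the spaces $\cK_\lambda,\cK_{\lambda'}$ lies within distance $1/4$ of the other. If one of them is finite dimensional, the unit sphere of the other is covered by finitely many balls of radius $1/3$. That space is then finite dimensional too, by Riesz's lemma. So the set of $\lambda$ with $\dim\cK_\lambda<\infty$ is open and closed in $\R$. It contains $b$ and not $0$, a contradiction.
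\end{proof}

\appendix
\section{Rapidly decreasing models}

This appendix serves only to compare our setting with that of \cite{BH2}. A model is rapidly decreasing there if, for all $a$, all $\tau\in\cB_\circ^+$ and all $\sigma\in\cB_\bullet\setminus\{\one\}$,
\[
|\g_x(\tau)|\lesssim_a w_a(x),\qquad|\g_{yx}(\tau)|\lesssim_a(w_a(x)+w_a(y))|y-x|^{|\tau|},\qquad\|(\Pi_x\sigma)_x\|_{|\sigma|,w_a}<\infty,
\]
and $\Pi\sigma\in\cC_\rap^{\beta_0}$, where $\beta_0$ is the least homogeneity of $T$. The third condition is written in \cite{BH2} with Littlewood--Paley kernels as test functions. The equivalence of the two formulations for models is standard; see \cite[Lemma 6.6]{GIP} and \cite[Section 2]{BH2}.

By \eqref{log}, $\g_{yx}(\tau)$ is a polynomial in $(F(y,x),y-x)$ of graded degree $|\tau|$, and it vanishes when $F(y,x)=0$. Conversely $F_\alpha(y,x)$ is a polynomial of graded degree $\alpha$ in the $\g_{yx}(\tau)$ and $y-x$, and it vanishes when all the $\g_{yx}(\tau)$ do. The same polynomials relate $\g_x$ to $(f(x),x)$. The bound on $\Pi_x\sigma$ extends to all of $T'$ on multiplying by $(\cdot-x)^k$, so Lemma \ref{LemBasis} does not affect it. The condition on $\Pi\sigma$ follows from the others, through $\Pi\sigma=\Pi_x\widehat\g_x\sigma$. The two definitions of $\sM_\rap$ therefore agree. The two families of metrics control each other on bounded sets, up to a fixed shift of $a$.

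Finally, suppose that only items (1) and (2) of (P) hold, and that some model satisfies the bounds above. As $x\to\infty$ we have $\g_{x+h,x}\to\e_h$, and $(\Pi_x\sigma)(x+\cdot)\to0$ on the unit ball for $\sigma\in T'$. Pass to the limit in $\g_{zx}=\g_{zy}*\g_{yx}$ and in $\Pi_x=\Pi_y\widehat\g_{yx}$. This gives $\e_h*\e_{h'}=\e_{h+h'}$, and $\widehat\e_hT'\subset T'$ for small $h$, hence for all $h$. These two properties are item (3).

\end{document}
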